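\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\imi}{\mathbf{i}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\sine}{\mathsf{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Bulk asymptotics for skew Howe duality]{A short proof of the bulk asymptotics and limit shape for $(GL_n,GL_k)$ skew Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit shape, skew Howe duality, dual Schur measure, discrete sine kernel}

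\begin{abstract}
Betea, Nazarov, Nikitin and Scrimshaw showed that Young diagrams weighted by the terms of the dual Cauchy identity have discrete sine statistics in the bulk and converge uniformly to a limit shape. We give a short self-contained proof. The saddle point is found by minimizing the maximum modulus of one function over circles. An integration by parts then bounds the distance from the correlation kernel to the sine kernel, at every finite size, by twice the ratio of the $L^2$ and $L^\infty$ norms of this function on the optimal circle. Liquid regions, frozen regions and their common boundary are treated together, and the specializations need only be nonnegative and Riemann integrable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

As a $GL_n\times GL_k$-module, the exterior algebra of $\CC^n\otimes\CC^k$ has one irreducible summand $V(\lambda)\otimes V(\lambda')$ for each diagram $\lambda$ in the $n\times k$ rectangle. This is skew Howe duality~\cite{Howe}. On the level of characters it is the dual Cauchy identity
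\begin{equation}\label{eq:cauchy}
\sum_{\lambda\subseteq k^n}s_\lambda(x_1,\dots,x_n)\,s_{\lambda'}(y_1,\dots,y_k)=\prod_{i=1}^n\prod_{j=1}^k(1+x_iy_j).
\end{equation}
For $x_i,y_j\ge0$, dividing by the right-hand side turns the summands into the probabilities of a random diagram $\lambda$. Its behavior for large $n$ and $k$ was described in~\cite{BNNS}, whose arXiv version we follow. The main theorem there, \cite[Thm.~1.2]{BNNS}, identifies the bulk limit, and \cite[Thm.~1.3, Cor.~1.4]{BNNS} give the resulting limit shape. Our purpose is to prove these statements by a shorter route.

Call the half-integers in $(-n,k)$ \emph{sites}. The diagram places \emph{particles} at the sites $a_i=\lambda_i-i+\frac12$, $1\le i\le n$. The remaining sites, or \emph{holes}, are $j-\frac12-\lambda'_j$, $1\le j\le k$. Everything will be expressed through the Laurent polynomial
\[
L(z)=\prod_{i=1}^n(1-x_iz)\prod_{j=1}^k(1+y_j/z)=\sum_p\ell_pz^p .
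\]
With $\imi=\sqrt{-1}$ and half-integers $m,m'$, the kernel of~\cite{BNNS} is
\begin{equation}\label{eq:double}
\mcK(m,m')=\frac1{(2\pi\imi)^2}\oint\!\oint\frac{L(w)}{L(z)}\,\frac{w^{m'-1/2}}{z^{m+1/2}}\,\frac{dw\,dz}{z-w}.
\end{equation}
Here $z$ goes around $0$ and all $-y_j$ but no $1/x_i$, and $w$ goes around a small circle centered at $0$.

\begin{thm}[Correlation kernel]\label{thm:kernel}
For every set $B$ of sites, $\PP\bigl(B\subseteq\{a_1,\dots,a_n\}\bigr)=\det[\mcK(m,m')]_{m,m'\in B}$.
\end{thm}

Let $f,g\colon[0,1]\to\RR_{\ge0}$ be Riemann integrable and not both zero almost everywhere. We take $x_i=f(i/n)$ and $y_j=g(j/k)$, and let $k/n\to c\in(0,\infty)$. Put
\begin{align*}
T(z)&=\int_0^1\frac{f(s)z}{1-f(s)z}\,ds+c\int_0^1\frac{g(s)}{z+g(s)}\,ds,\\
\Phi_t(z)&=\int_0^1\ln|1-f(s)z|\,ds+c\int_0^1\ln|1+g(s)/z|\,ds+t\ln|z|,
\qquad M_t(r)=\max_{|z|=r}\Phi_t(z).
\end{align*}
Let $I=(t_{\min},t_{\max})$, where $t_{\min}=-|\{f>0\}|$ and $t_{\max}=c\,|\{g>0\}|$. Thus $I=(-1,c)$ unless $f$ or $g$ vanishes on a set of positive measure. Write $\HH$ for the open upper half-plane. For $t\in I$ we define the \emph{saddle point} $\zeta(t)\in\overline\HH\setminus\{0\}$ and the \emph{density} $\rho(t)\in[0,1]$ by
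\begin{equation}\label{eq:saddle}
\Phi_t(\zeta(t))=M_t(|\zeta(t)|)=\min_{r>0}M_t(r),\qquad \rho(t)=\frac1\pi\arg\zeta(t).
\end{equation}
The discrete sine kernel is $\sine_\theta(d)=\frac{\sin\theta d}{\pi d}$, with $\sine_\theta(0)=\theta/\pi$.

\begin{thm}[Bulk asymptotics]\label{thm:bulk}\leavevmode
\begin{enumerate}
\item[(i)] The point $\zeta(t)$ exists, is unique, and is continuous in $t\in I$. For real $t$, the equation $T(z)=t$ has a non-real root if and only if $t\in I$ and $\zeta(t)\notin\RR$. Its non-real roots are then $\zeta(t)$ and $\overline{\zeta(t)}$, and both are simple.
\item[(ii)] Let $t\in I$, and let $m=m(n)$ be half-integers with $m/n\to t$. For all $l,l'\in\ZZ$,
\[
\lim_{n\to\infty}|\zeta(t)|^{l-l'}\,\mcK(m+l,m+l')=\sine_{\pi\rho(t)}(l-l').
\]
\item[(iii)] Suppose that $f>0$ and that $f,g$ are piecewise $\mathcal C^1$. Let $J\subseteq(-1,c)$ be an interval containing no value $T(z_0)$ with $z_0\in\RR$ and $T'(z_0)=0$. Then $T(z)=t$ has non-real roots either for all $t\in J$ or for no $t\in J$.
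\end{enumerate}
\end{thm}

This contains \cite[Thm.~1.2]{BNNS}, which is stated under the hypotheses of (iii). The \emph{support intervals} of that paper are intervals $J$ with non-real roots. On them its root $z_1(t)$ is $\zeta(t)$, and by continuity this persists at their endpoints in $I$. The statement printed there needs two adjustments, and Section~\ref{sec:examples} shows that both are necessary. First, it omits the factor $|\zeta(t)|^{l-l'}$, which cancels in every correlation function. Second, the two ends of $I$ must be excluded, since there $z_1$ is $0$ or $\infty$ and has no argument.

On an interval where $\zeta$ is real, $\rho$ is constantly $0$ or $1$ according to the sign of $\zeta$, as prescribed in \cite[Sec.~4.1]{BNNS}. We also set $\rho=1$ on $[-1,t_{\min}]$ and $\rho=0$ on $[t_{\max},c]$. Let $F_n$ be the boundary of $\lambda$, drawn in the Russian convention and scaled by $1/n$.

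\begin{thm}[Limit shape]\label{thm:shape}
Let $\Omega(u)=1+\int_{-1}^u(1-2\rho(t))\,dt$. Then
\[
\lim_{n\to\infty}\EV\sup_{-1\le u\le c}|F_n(u)-\Omega(u)|=0.
\]
In particular, $F_n\to\Omega$ uniformly in probability.
\end{thm}

Both theorems rest on the following inequality, in which the parameters $x_i,y_j\ge0$ are arbitrary. Let $n'$ and $k'$ be the numbers of nonzero $x_i$ and nonzero $y_j$.

\begin{thm}[Comparison with the sine kernel]\label{thm:compare}
Let $m\in(-n',k')$ be a half-integer. Let $r>0$ minimize $r^m\max_{|z|=r}|L(z)|$, and let the maximum on this circle be attained at $re^{\imi\theta}$ with $0\le\theta\le\pi$. Then for every half-integer $m'$,
\begin{equation}\label{eq:compare}
\bigl|r^{m-m'}\mcK(m,m')-\sine_\theta(m-m')\bigr|
\le2\left(\frac1{2\pi}\int_{-\pi}^{\pi}\left|\frac{L(re^{\imi\phi})}{L(re^{\imi\theta})}\right|^2d\phi\right)^{1/2}.
\end{equation}
\end{thm}

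As a by-product we obtain \cite[Conj.~1.8]{BNNS} for positive specializations.

\begin{cor}[Reaching the corner]\label{cor:corner}
Let $f,g>0$ be piecewise $\mathcal C^1$, and let $t_+=\sup\{t\in I:\zeta(t)\notin\RR\}$. The following are equivalent: \textup{(1)} $t_+=c$; \textup{(2)} $\zeta(t)\to0$ as $t\uparrow t_+$; \textup{(3)} $\Omega'(t)\to0$ as $t\uparrow t_+$; \textup{(4)} $\int_0^1f=c\int_0^1 1/g$.
\end{cor}

We now place the argument among earlier ones. Theorem~\ref{thm:kernel} is a case of Okounkov's theorem on Schur measures~\cite{Ok01}. We include a proof by linear algebra, in the spirit of~\cite{BR}. The discrete sine limit for partitions goes back to~\cite{BOO}. Obtaining it from an arc that joins two conjugate saddle points is the idea of \cite{Ok02,OR03}, and our main term arises in the same way.

The proof in~\cite{BNNS}, which was preceded by the extended abstract~\cite{BNS}, derives the kernel from free fermions. It counts the critical points for finite $n$ and carries the count to the limit by a total variation estimate. It then refers to~\cite{OR07} for the steepest descent analysis of~\eqref{eq:double}. For general data, constructing and controlling the two contours is a substantial task, as one sees for related models in \cite{DM,GP}. The spectral method of~\cite{BO} avoids contours and covers constant $f$ and $g$, but it relies on a self-adjoint difference operator. Laws of large numbers for these measures have also been proved by moments \cite{BPZ,Zog}, and for local patterns in Schur measures by covariance estimates~\cite{Laz}.

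Here no roots are counted, no double integral is estimated, and no Laplace expansion at the saddle point is made. Concavity on circles and Hadamard's three circles argument locate the saddle point. Abel's inequality along a path of steepest ascent bounds the error, whatever the shape or length of the path and whatever the order of the saddle point. The limit shape then follows from the local limit alone. These tools are classical, but we have not found~\eqref{eq:compare} in the literature. The Airy, Pearcey and Hermite limits in~\cite{BNNS} are separate theorems about finer scalings, and we do not reprove them.

Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel}. Section~\ref{sec:asymptotics} constructs the saddle point and then proves the remaining results. Section~\ref{sec:examples} works out the constant specialization, and Section~\ref{sec:conclusion} lists two questions.

\section{Linear algebraic representation}\label{sec:kernel}

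Fix half-integers $m,m'$. Split $L=L_++L_-$, and define
\[
L_\pm(z)=\sum_{\pm(p+m')>0}\ell_pz^p,\qquad R_\pm(z)=z^{m'-m-1}\frac{L_\pm(z)}{L(z)}.
\]
The $R_\pm$ are real rational functions with $R_++R_-=z^{m'-m-1}$. Expanding $1/(z-w)$ in powers of $w$ evaluates the inner integral in~\eqref{eq:double}, and we get
\begin{equation}\label{eq:single}
\mcK(m,m')=\frac1{2\pi\imi}\oint R_-(z)\,dz .
\end{equation}
Since $L$ has exact order $z^{-k'}$ at $0$ and $z^{n'}$ at $\infty$, for $-n'<m<k'$ we have
\begin{equation}\label{eq:ends}
R_+(z)=O(1)\quad(z\to0),\qquad R_-(z)=O(z^{-2})\quad(z\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Both sides are continuous in the parameters, so we may assume that $L$ has $n+k$ distinct zeros $1/x_i>0$ and $-y_j<0$. Form the square matrix $A=[\xi^{-m-1/2}]$, with rows indexed by the sites $m$ and columns by the zeros $\xi$. The Laurent polynomial $L(w)/((w-\xi)L'(\xi))$ is a linear combination of the monomials $w^{-m'-1/2}$, where $m'$ is a site. It equals $1$ at $\xi$ and $0$ at the other zeros. Its coefficients therefore form row $\xi$ of $A^{-1}$, and expanding at $w=\infty$ gives
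\[
(A^{-1})_{\xi,m'}=\xi^{m'-1/2}L_+(\xi)/L'(\xi).
\]
Let $\Pi$ be the diagonal projection onto the positive zeros. By \eqref{eq:single} and~\eqref{eq:ends},
\[
(A\Pi A^{-1})_{m,m'}=\sum_{\xi>0}\Res_\xi R_+=-\sum_{\xi>0}\Res_\xi R_-=\mcK(m,m').
\]
Hence, for a diagonal matrix $D$ with entries $\tau_m$,
\[
\det\bigl(1+(D-1)\mcK\bigr)=\det\bigl(DA\Pi+A(1-\Pi)\bigr)/\det A .
\]
Expand the numerator by Laplace's rule along the $n$ positive columns. A choice of $n$ rows is the particle set of a diagram $\lambda$, and it contributes
\[
\pm\prod_{i=1}^n\tau_{a_i}\cdot\det\bigl[x_p^{\lambda_i-i+1}\bigr]_{i,p=1}^n\cdot\det\bigl[(-y_p)^{\lambda'_j-j}\bigr]_{j,p=1}^k .
\]
Up to factors independent of $\lambda$, the sign is $(-1)^{|\lambda|}$, and by the bialternant formula the determinants are $s_\lambda(x)$ and $(-1)^{|\lambda|}s_{\lambda'}(y)$. Setting $D=1$ fixes the constant, so
\[
\det\bigl(1+(D-1)\mcK\bigr)=\EV\prod_{i=1}^n\tau_{a_i}.
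\]
Now compare the coefficients of $\prod_{m\in B}(\tau_m-1)$.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{The saddle point}

In this subsection $f,g\ge0$ need only be bounded, measurable, and not both zero almost everywhere. This includes the finite system. Indeed, the data
\begin{equation}\label{eq:step}
f_n(s)=x_{\lceil ns\rceil},\qquad g_n(s)=y_{\lceil ks\rceil},\qquad c_n=k/n,\qquad t_n=m/n
\end{equation}
give $\Phi(z)=\frac1n\ln|z^mL(z)|$ and $I=(-n'/n,k'/n)$.

\begin{lemma}\label{lem:saddle}\leavevmode
\begin{enumerate}
\item[(a)] On each circle $|z|=r$, the maximum of $\Phi_t$ is attained at exactly one point of $\overline\HH$. For $t\in I$, condition~\eqref{eq:saddle} defines a unique point $\zeta(t)$. It tends to $0$ as $t\to t_{\max}$ and to $\infty$ as $t\to t_{\min}$.
\item[(b)] If $\Phi_t$ is harmonic near $\zeta(t)$, then $\zeta(t)$ is a critical point of $\Phi_t$. A point $z\in\HH$ is critical if and only if $T(z)=t$, and in that case $t\in I$, $z=\zeta(t)$ and $T'(z)\ne0$.
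\item[(c)] Let $f_\nu\to f$ and $g_\nu\to g$ boundedly and almost everywhere, and let $c_\nu\to c$ and $t_\nu\to t\in I$. Then the corresponding objects satisfy $t_\nu\in I_\nu$ for large $\nu$, $\zeta_\nu\to\zeta(t)$, and $\Phi_\nu(\zeta_\nu)\to\Phi_t(\zeta(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z=re^{\imi\theta}$, the quantities
\[
|1-fz|^2=1+f^2r^2-2fr\cos\theta,\qquad|1+g/z|^2=1+g^2/r^2+2(g/r)\cos\theta
\]
are affine in $\cos\theta$. So on each circle $\Phi_t$ is a concave function of $\cos\theta$, with negative second derivative on $(-1,1)$. By monotone convergence it is continuous on $[-1,1]$, where we allow the value $-\infty$ at the ends. This proves the first claim.

Next, $M_t$ is strictly convex in $\ln r$. Changing $t$ adds a linear function of $\ln r$, so given $r_1<r_2$ we may assume that $M_t(r_1)=M_t(r_2)$. The function $\Phi_t$ is subharmonic and nonconstant on the annulus $r_1\le|z|\le r_2$. The maximum principle then gives $M_t(r)<M_t(r_1)$ for $r_1<r<r_2$, as required.

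Bound $M_t(r)$ below by $\Phi_t(\imi r)$, and above by using $|1-fz|\le1+fr$ and $|1+g/z|\le1+g/r$. This shows that $M_t(r)/\ln r$ tends to $t-t_{\max}$ as $r\to0$ and to $t-t_{\min}$ as $r\to\infty$. Hence $M_t$ has a minimum exactly when $t\in I$, and the minimum point is unique.

For $t=t_{\max}$ the function $M_t$ is strictly increasing. So for fixed $r$ and $t$ near $t_{\max}$ we have $M_t(r/2)<M_t(r)$, which forces $|\zeta(t)|<r$. The other end is symmetric.

(b) The angular derivative vanishes at $\zeta=\zeta(t)$ because $\zeta$ is a maximum on its circle. If the radial derivative were nonzero, a small change of radius would lower $\Phi_t$ near $\zeta$ and $\bar\zeta$. By upper semicontinuity, $\Phi_t$ would stay below $\Phi_t(\zeta)$ on the rest of the circle. This would lower $M_t$, which is impossible.

On $\HH$ we have $(r\partial_r-\imi\partial_\theta)\Phi_t=t-T$, so the critical points there are the roots of $T=t$. Let $z$ be one. By concavity it maximizes $\Phi_t$ on its circle, and $\partial_\theta^2\Phi_t(z)<0$, so $T'(z)\neq0$. The function $r\mapsto\Phi_t(re^{\imi\arg z})$ touches $M_t$ from below at $r=|z|$ and has derivative zero there. By convexity, $|z|$ minimizes $M_t$. Thus $t\in I$ and $z=\zeta(t)$.

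(c) Fatou's lemma gives $\liminf|\{f_\nu>0\}|\ge|\{f>0\}|$, and likewise for $g$. So $t_\nu\in I_\nu$ for large $\nu$.

We use a standard fact. Suppose that concave functions $\psi_\nu$ on an interval converge in its interior to a continuous strictly concave function $\psi$, and let $v_\nu$ and $v$ be their maximum points. Then $v_\nu\to v$ and $\psi_\nu(v_\nu)\to\psi(v)$. Indeed, for interior points $w_2>w_1>v$ we eventually have $\psi_\nu(w_1)>\psi_\nu(w_2)$, whence $v_\nu<w_2$. The same argument applies on the left of $v$. For the values, take an interior point $w$ and note that
\[
\psi_\nu(w)\le\psi_\nu(v_\nu)\le2\psi_\nu\bigl(\tfrac12(v_\nu+w)\bigr)-\psi_\nu(w).
\]
Concave functions converge locally uniformly in the interior, so we may let $\nu\to\infty$ and then $w\to v$.

By dominated convergence, $\Phi_\nu\to\Phi_t$ locally uniformly on $\HH$. Apply the fact in the variable $\cos\theta$ on circles of radii $r_\nu\to r$. It shows that $M_\nu(r_\nu)\to M_t(r)$ and that the maximizing angles converge. Apply it next to $-M_\nu$ in the variable $\ln r$. It shows that $|\zeta_\nu|\to|\zeta(t)|$. Taking $r_\nu=|\zeta_\nu|$ finishes the proof.
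\end{proof}

\subsection{Comparison with the sine kernel}

Here we prove Theorem~\ref{thm:compare}. Let $E(z)=z^mL(z)$, where half-integer powers are taken on $\overline\HH$ with $0\le\arg z\le\pi$. Then $E^2$ is a real rational function whose poles are $0$ and $\infty$. The point $\zeta=re^{\imi\theta}$ is the saddle point for the data~\eqref{eq:step}. Since $L(\zeta)\ne0$, Lemma~\ref{lem:saddle}(b) shows that it is a critical point of $E^2$.

\begin{lemma}\label{lem:paths}
There are paths in $\overline\HH$, namely $\gamma_+$ from $0$ to $\zeta$ in $|z|\le r$ and $\gamma_-$ from $\infty$ to $\zeta$ in $|z|\ge r$, along which $h(z)=E(\zeta)/E(z)$ is real and increases from $0$ to $1$.
\end{lemma}

\begin{proof}
Let $Q=(E/E(\zeta))^2$. Then $|Q|\le1$ on the circle $|z|=r$, and $Q(z)=1+C(z-\zeta)^d+\cdots$ with $C\ne0$ and $d\ge2$. So $d$ arcs on which $Q>1$ leave $\zeta$ in equally spaced directions. None of these directions is tangent to the circle, for otherwise $|Q|>1$ at nearby points of the circle. The directions sum to zero, so one arc enters the disc and another leaves it.

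Continue these two arcs so that $Q$ increases through real values to $+\infty$, choosing any branch at a critical point. This is possible because $Q$ is a branched covering of the sphere. The resulting paths are piecewise smooth, end at poles, and never return to the circle. Hence the inner one ends at $0$ and the outer one at $\infty$.

If a path enters the lower half-plane, it meets the real axis, where $E^2$ is real. Then $E(\zeta)^2$ is real, so reflecting the lower parts of the path does not change $Q$ along it. Finally, reverse both paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By~\eqref{eq:ends} we can define
\[
U_+(z)=\int_0^zR_+,\qquad U_-(z)=\int_\infty^zR_-
\]
along paths in $\overline\HH$ that avoid the poles. All poles are real, so the choice of path does not matter. Take $\sigma>0$ smaller than every positive zero of $L$. Then $U_+(\sigma)$ is real. Opening the contour in~\eqref{eq:single} into the line $\Re z=\sigma$ gives $\pi\mcK(m,m')=-\Im U_-(\sigma)$. Integrating $R_++R_-=z^{m'-m-1}$ from $\sigma$ to $\zeta$ and taking imaginary parts, we obtain the exact formula
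\begin{equation}\label{eq:exact}
\mcK(m,m')=r^{m'-m}\,\sine_\theta(m-m')-\frac1\pi\Im\bigl(U_+(\zeta)+U_-(\zeta)\bigr).
\end{equation}

Now $R_\pm\,dz=dG_\pm/E$, where
\[
G_\pm(z)=\sum_{\pm(p+m')>0}\frac{\ell_p\,z^{p+m'}}{p+m'} .
\]
The paths of Lemma~\ref{lem:paths} avoid the zeros of $L$, so integration by parts gives
\[
E(\zeta)U_\pm(\zeta)=\int_{\gamma_\pm}h\,dG_\pm=G_\pm(\zeta)-\int_{\gamma_\pm}G_\pm\,dh .
\]
Since $dh$ is a probability measure, the right-hand side has modulus at most $2\sup_{\gamma_\pm}|G_\pm|$. The sum $G_+$ has only positive powers and $G_-$ only negative ones. So on $\gamma_\pm$ each term of $G_\pm$ is bounded by its modulus at $|z|=r$. By the Cauchy--Schwarz inequality and $\sum_{p\in\ZZ}(p+m')^{-2}=\pi^2$,
\[
|U_+(\zeta)|+|U_-(\zeta)|\le\frac{2r^{m'-m}}{|L(\zeta)|}\sum_p\frac{|\ell_p|r^p}{|p+m'|}
\le\frac{2\pi r^{m'-m}}{|L(\zeta)|}\Bigl(\sum_p\ell_p^2r^{2p}\Bigr)^{1/2}.
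\]
Together with~\eqref{eq:exact} and Parseval's identity, this is~\eqref{eq:compare}.
\end{proof}

\subsection{Bulk and frozen regions}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}(i) and (ii)]
Part (i) is contained in Lemma~\ref{lem:saddle}. For (ii), apply Theorem~\ref{thm:compare} at the sites $m+l$ and $m+l'$, and let $\zeta_n=r_ne^{\imi\theta_n}$ be the point it provides. Riemann integrable functions are bounded and continuous almost everywhere, so Lemma~\ref{lem:saddle}(c) applies to the step functions~\eqref{eq:step}. Thus $\zeta_n\to\zeta(t)=re^{\imi\theta}$, and for $\phi\notin\{0,\pm\theta,\pm\pi\}$,
\[
\frac1n\ln\left|\frac{L(r_ne^{\imi\phi})}{L(\zeta_n)}\right|\longrightarrow\Phi_t(re^{\imi\phi})-\Phi_t(\zeta(t))<0 .
\]
The integrand in~\eqref{eq:compare} is therefore at most $1$ and tends to $0$ almost everywhere. Dominated convergence gives (ii).
\end{proof}

\subsection{Limit shape}

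\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $\eta(v)$ be $1$ if there is a particle at $\lfloor v\rfloor+\frac12$, and $0$ otherwise. Then $F_n(u)=1+\int_{-1}^u(1-2\eta(nt))\,dt$. Fix an integer $q\ge1$ and put $\eta_q(t)=\frac1q\sum_{l=0}^{q-1}\eta(nt+l)$. Replacing $\eta(nt)$ by $\eta_q(t)$ changes the integral over any interval by at most $q/n$. Hence
\begin{equation}\label{eq:sup}
\frac12\sup_u|F_n(u)-\Omega(u)|\le\frac qn+\int_I|\eta_q(t)-\rho(t)|\,dt+\int_{[-1,c]\setminus I}|\eta(nt)-\rho(t)|\,dt .
\end{equation}
Let $t\in I$. By Theorems \ref{thm:kernel} and~\ref{thm:bulk}(ii), each $\eta(nt+l)$ has mean tending to $\rho(t)$. For $l\ne l'$, the covariance of $\eta(nt+l)$ and $\eta(nt+l')$ tends to $-\sine_{\pi\rho(t)}(l-l')^2\le0$. So $\limsup_n\EV(\eta_q(t)-\rho(t))^2\le1/q$. By Fatou's lemma for bounded functions, the expectation of the middle term of~\eqref{eq:sup} has upper limit at most $(1+c)/\sqrt q$. Since $q$ is arbitrary, the theorem follows when $I=(-1,c)$.

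It remains to show that the last term of~\eqref{eq:sup} has expectation $o(1)$ in general. Fix $\delta,\varepsilon>0$, and relabel the $y_j$ so that those exceeding $\delta$ are $y_1,\dots,y_\kappa$. Then $\limsup\kappa/n\le t_{\max}$. A semistandard tableau of shape $\lambda'$ has $\sum_i(\lambda_i-\kappa)_+$ boxes below row $\kappa$, and all their entries exceed $\kappa$. Applying $\sum_{j>\kappa}y_j\partial_{y_j}$ to~\eqref{eq:cauchy} therefore gives
\[
\EV\sum_i(\lambda_i-\kappa)_+\le\sum_{i}\sum_{j>\kappa}\frac{x_iy_j}{1+x_iy_j}\le nk\delta\sup f .
\]
For large $n$, each particle beyond $(t_{\max}+2\varepsilon)n$ adds at least $\varepsilon n$ to the sum on the left. Thus
\[
\limsup_n\EV\int_{t_{\max}}^c\eta(nt)\,dt\le2\varepsilon+c\delta\varepsilon^{-1}\sup f .
\]
Let $\delta\to0$ and then $\varepsilon\to0$. The same argument with $(x,\lambda)$ and $(y,\lambda')$ exchanged bounds the number of holes to the left of $t_{\min}n$.
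\end{proof}

\subsection{Support intervals and the corner}

This is the only place where smoothness of $f$ and $g$ is used.

\begin{proof}[Proof of Theorem~\ref{thm:bulk}(iii)]
The set $\mcL=\{t\in I:\zeta(t)\notin\RR\}$ is open. Since $J$ is connected, it suffices to show that each boundary point $t_0>-1$ of $\mcL$ equals $T(z_0)$ for a real $z_0$ with $T'(z_0)=0$. As $f>0$, either $t_0\in I$ or $t_0=t_{\max}$. Take $t_\nu\in\mcL$ tending to $t_0$. By Lemma~\ref{lem:saddle}, the points $z_\nu=\zeta(t_\nu)$ tend to a real $z_0$, and $z_0=0$ if $t_0=t_{\max}$.

The equation $\Im T(z_\nu)=0$ reads
\[
\int_0^1\frac{f}{|1-fz_\nu|^2}\,ds=c\int_0^1\frac{g}{|z_\nu+g|^2}\,ds .
\]
The left side stays bounded if $z_0\le0$, and the right side if $z_0>0$. So both are bounded, and Fatou's lemma gives
\[
\int_0^1\frac{f}{(1-fz_0)^2}\,ds<\infty,\qquad\int_{\{g>0\}}\frac{g}{(z_0+g)^2}\,ds<\infty .
\]
On each of finitely many closed pieces of $[0,1]$, the functions $f$ and $g$ extend to Lipschitz functions. Pieces with $g\equiv0$ contribute nothing to the second integral in $T$, so we discard them from it. Neither denominator can then vanish on a piece. For $z_0\ne0$, a zero at $s_0$ would make the integrand at least a constant times $|s-s_0|^{-2}$ near $s_0$. For $z_0=0$, we would get the bound $|s-s_0|^{-1}$ next to an endpoint $s_0$ of an interval on which $g>0$.

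Hence $T$ is holomorphic near $z_0$. Since $T(z_\nu)=T(\bar z_\nu)=t_\nu$ and $z_\nu\ne\bar z_\nu$, we conclude that $T(z_0)=t_0$ and $T'(z_0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
Here $I=(-1,c)$. There are $n$ particles, so $\int_I\rho=1$ by Theorem~\ref{thm:shape}. The continuous function $\rho$ therefore takes values other than $0$ and $1$, and $\mcL\neq\emptyset$.

If $t_+<c$, then $\zeta(t_+)$ is real and nonzero, so (2) and (3) fail. If $t_+=c$, the preceding proof gives $T'(0)=0$, which is (4). Finally, (4) makes $1/g$ integrable, so $g$ is bounded away from zero as above. Then $T(z)=c+Cz^2+O(z^3)$ with $C=\int f^2+c\int g^{-2}>0$. Hence $\zeta(t)\sim\imi\sqrt{(c-t)/C}$ as $t\uparrow c$, which gives (1), (2) and (3).
\end{proof}

\section{Examples}\label{sec:examples}

For $f=\alpha$ and $g=1$, the equation $T(z)=t$ is the quadratic
\[
\alpha(1+t)z^2-\bigl(\alpha(c-1)+t(1-\alpha)\bigr)z+c-t=0 .
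\]
Where its roots are not real, we recover the Krawtchouk density of \cite[Sec.~5.1]{BNNS}:
\[
\cos\pi\rho(t)=\frac{\alpha(c-1)+t(1-\alpha)}{2\sqrt{\alpha(1+t)(c-t)}},\qquad|\zeta(t)|^2=\frac{c-t}{\alpha(1+t)} .
\]

Now take $\alpha=1$ and $k=n$, so that $\rho=\frac12$ on $(-1,1)$. As $m/n\to t\in(-1,1)$,
\[
\mcK(m+1,m)\to\frac1\pi\sqrt{\frac{1+t}{1-t}},\qquad\mcK(m,m+1)\to\frac1\pi\sqrt{\frac{1-t}{1+t}} .
\]
So $\mcK$ is not symmetric, and the factor $|\zeta(t)|^{l-l'}$ cannot be dropped from Theorem~\ref{thm:bulk}(ii).

In the same example, conjugating $\lambda$ and taking its complement in the square preserves the measure and exchanges particles with holes. Thus $\mcK(n-\frac12,n-\frac12)=\frac12$, whereas $\mcK(n+\frac12,n+\frac12)=0$ by~\eqref{eq:single}. So no sine limit holds at the end $t=1$ of $I$.

\section{Conclusion and open problems}\label{sec:conclusion}

The sine limit, the frozen regions and the limit shape all follow from~\eqref{eq:compare} and the convexity properties of $\Phi_t$. The proof allows $f$ to vanish, which answers the first question in \cite[Sec.~7]{BNNS}. We end with two questions that it leaves open.
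\begin{enumerate}
\item The bound~\eqref{eq:compare} is too coarse to detect the Airy and Pearcey kernels. Does the exact formula~\eqref{eq:exact} give an equally short derivation of them?
\item Is there an analogue of~\eqref{eq:compare} for the extended kernel of the associated lozenge and domino tilings?
\end{enumerate}

\end{document}
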